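\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\cco}{\overline{\mathrm{co}}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cv}[1]{\ensuremath{(\mathrm{Cv}_{#1})}}
\newcommand{\Cp}[1]{\ensuremath{(\mathrm{Cp}_{#1})}}
\newcommand{\Uh}[1]{\ensuremath{(\mathrm{Uh}_{#1})}}
\newcommand{\NE}{\ensuremath{(\mathrm{NE})}}

\begin{document}
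\title{Conditional Expectation of Correspondences\\ in Arbitrary Dual Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Sun showed that, in the dual of a separable Banach space, convexity, compactness and preservation of upper hemicontinuity for conditional expectation of correspondences are each characterized by the nowhere equivalence condition. We treat the dual of an arbitrary Banach space and arbitrary sub-$\sigma$-algebras, where the three properties are no longer equivalent. Nowhere equivalence always yields convexity. Compactness and preservation of upper hemicontinuity require two different conditions on Maharam types. Our conditions are sufficient for every Banach space. They are also necessary, space by space, outside one exceptional class which is empty under $\mathrm{MA}+\neg\mathrm{CH}$. For Bochner conditional expectation in a separable space we obtain a characterization without the Radon--Nikod\'ym property, countable generation, or any inclusion between the two sub-$\sigma$-algebras.
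\end{abstract}

\section{Introduction}\label{sec-intro}

Existence arguments in control theory and in models with many agents often rest on three properties of the average of a correspondence: it is convex, it is compact, and it depends upper hemicontinuously on parameters. When the average is taken given some information, the integral becomes a conditional expectation. The purpose of this paper is to determine the probability spaces on which these regularity properties hold when the correspondence takes values in the dual of a Banach space that need not be separable. A basic example is the space $ba=\ell_\infty^*$ of finitely additive measures.

In finite dimensions the properties go back to Lyapunov's theorem and its conditional versions.\footnote{See Dynkin and Evstigneev \cite{DE}, and Askoura and Sbihi \cite{AS} for a recent account.} In infinite dimensions they fail on the Lebesgue interval. For integrals in separable spaces and their duals, Sun \cite{Sun} recovered them on Loeb spaces, and Podczeck \cite{Pod} and Sun and Yannelis \cite{SY} showed that they characterize saturated probability spaces. The work closest to ours is that of He and Sun \cite{HS}. They consider a probability space $(T,\cT,\lambda)$, a countably generated $\cF\subseteq\cT$, and the conditional expectations given $\cG\subseteq\cF$ of the $\cT$-measurable selections of an $\cF$-measurable correspondence. They show that each regularity property characterizes the nowhere equivalence of $\cT$ to $\cF$. The Banach space $X$ is separable throughout their paper, and in the Bochner case $X^*$ has the Radon--Nikod\'ym property.\footnote{For the parallel theory of distributions of correspondences see \cite{HS13}. Otsuka \cite{Ots} has since removed countable generation from that theory.}

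Less is known without separability. Cascales, Kadets and Rodr\'iguez \cite{CKR} developed the Gel$'$fand integral of convex valued correspondences in arbitrary dual spaces. For nonconvex values, Mordukhovich and Sagara \cite{MS} treated the weak$^*$ closure of the integral for a class of Asplund spaces, and dispensed with the closure in the separable case. Greinecker and Podczeck \cite{GP} and Khan and Sagara \cite{KS} proved Lyapunov theorems for vector measures when the Maharam types of the measure space exceed a cardinal, such as the density, that measures the size of the range space.

We describe our results first for $\sigma$-algebras as in \cite{HS}. Let $\Theta$ be the set of Maharam types of the homogeneous components of $\lambda$. Let $M(X)$ be the set of infinite cardinals $\kappa$ such that the unit ball of $X^*$, in the weak$^*$ topology, carries a Radon probability of Maharam type at least $\kappa$. For Gel$'$fand conditional expectation in $X^*$:
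\begin{itemize}
\item convexity corresponds to nowhere equivalence alone, however large $X$ is;
\item compactness, and also invariance under taking closed convex hulls, corresponds to nowhere equivalence together with $\kappa\le\theta$ for all $\kappa\in M(X)$ and $\theta\in\Theta$;
\item preservation of upper hemicontinuity corresponds to nowhere equivalence together with the absence of $\kappa\in M(X)$ and $\theta\in\Theta$ such that $\theta<\kappa\le\theta^\omega$.
\end{itemize}
For separable $X$ one has $M(X)=\{\omega\}$, and the three conditions collapse to that of \cite{HS}. The same happens for every space without a copy of $\ell_1$, whatever its density. In general the three conditions are distinct.

Theorem~\ref{thm-G} proves sufficiency, for every $X$ and for arbitrary $\cF$ and $\cG$. Theorem~\ref{thm-converse} proves necessity for each fixed $X$, $\cF$ and $\cG$, with one reservation. If $\omega_1\in M(X)$ but $X$ contains no copy of $\ell_1(\omega_1)$, we do not obtain the necessity of the condition at $\kappa=\omega_1$. Under Martin's axiom and the negation of the continuum hypothesis ($\mathrm{MA}+\neg\mathrm{CH}$) there is no such space. Theorem~\ref{thm-B} gives the Bochner counterpart in every separable Banach space, and here the condition is necessary without reservation.

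Following \cite{CKR}, in nonseparable spaces we allow the null set in the definition of a selection to depend on the vectors against which it is tested. By Proposition~\ref{prop-sel}, this makes no difference if $X$ has density at most $\omega_1$, if the correspondence is constant, or if one passes to a suitable version of the correspondence.

The proofs use Young measures and Maharam's extension argument \cite{Mah}, which also underlies the theory of saturated spaces \cite{HK}. The link between Maharam types and copies of $\ell_1(\kappa)$ is due to Haydon \cite{H77}, Talagrand \cite{Tal} and Argyros \cite{Arg}. The use of Walsh functions in counterexamples goes back to Lyapunov and appears in \cite{HS}.

Section~\ref{sec-basic} introduces the three conditions. Sections~\ref{sec-B} and \ref{sec-G} state their sufficiency in the Bochner and Gel$'$fand settings, and Section~\ref{sec-converse} their necessity. Section~\ref{sec-appl} works out particular cases. The proofs are in the Appendix.

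\section{Basics}\label{sec-basic}

Throughout, $(T,\cT,\lambda)$ is a complete atomless probability space, and Banach spaces are real and infinite dimensional. Every sub-$\sigma$-algebra of $\cT$, including the one $\sigma(\cA)$ generated by a family $\cA$, is understood to contain the null sets. We fix two sub-$\sigma$-algebras $\cF$ and $\cG$. No relation between them is assumed.

A correspondence $F$ on $T$ has nonempty values, and a selection is a map $f$ with $f(t)\in F(t)$ a.e. A correspondence into a Banach space is $p$-integrably bounded by $h\in L_p(\lambda)$ if, for almost all $t$, every point of $F(t)$ has norm at most $h(t)$. A correspondence $H$ between topological spaces is upper hemicontinuous if $\{y: H(y)\subseteq O\}$ is open for each open $O$.

For a non-null $D\in\cT$ and a sub-$\sigma$-algebra $\cE$, write $\cE^D=\{D\cap S:S\in\cE\}$, and let $\lambda^D$ be the normalized restriction of $\lambda$ to $D$.

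\begin{defn}
For $W\in\cT$, we call $\cT$ nowhere equivalent to $\cE$ on $W$ if $\cT^D\ne\cE^D$ for every non-null $D\subseteq W$. When $W=T$, which is the condition used in \cite{HS}, we omit ``on $W$''.
\end{defn}

The (Maharam) type of a probability is the density of its $L_1$ space. Equivalently, it is the least infinite cardinal $\theta$ such that the $\sigma$-algebra is generated, modulo null sets, by at most $\theta$ sets. By Maharam's theorem \cite[332B]{F3}, $T$ has a countable partition into non-null components $T_j$ such that the measure algebra of $\lambda^{T_j}$ is that of the usual product measure on $\{-1,1\}^{\theta_j}$. Every non-null subset of $T_j$ has type $\theta_j$. Let $\Theta$ be the set of the $\theta_j$, and for an infinite cardinal $\kappa$ put
$$W_\kappa=\bigcup\{T_j:\ \kappa\le\theta_j^{\,\omega}\}.$$
Here $\omega$ is the least infinite cardinal and $\theta^\omega$ is the cardinal power. We write $\fc=2^\omega$.

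\begin{defn}
Let $\kappa$ be an infinite cardinal. In the following conditions $\cA$ ranges over the subfamilies of $\cF$ with $|\cA|\le\kappa$, and $\cC$ over the subfamilies of $\cT$ with $|\cC|<\kappa$.
\begin{description}
\item[\Cv{\kappa}] $\cT$ is nowhere equivalent to $\sigma(\cG\cup\cA)$ for all $\cA$.
\item[\Cp{\kappa}] $\cT$ is nowhere equivalent to $\sigma(\cG\cup\cA\cup\cC)$ for all $\cA$ and $\cC$.
\item[\Uh{\kappa}] $\cT$ is nowhere equivalent to $\sigma(\cG\cup\cA\cup\cC)$ on $W_\kappa$ for all $\cA$ and $\cC$.
\end{description}
\end{defn}

For $\kappa=\omega$ the three conditions coincide. Indeed $W_\omega=T$, and a finite family $\cC$ can be discarded by shrinking $D$ so that it lies in one cell of the partition generated by $\cC$. We denote the common condition by \NE. If $\cF$ is countably generated and contains $\cG$, then \NE\ says that $\cT$ is nowhere equivalent to $\cF$. If $\cF=\cT$ and $\cG$ is trivial, it says that $\lambda$ is saturated.

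\section{Bochner conditional expectation of correspondences}\label{sec-B}

In this section $X$ is separable. For a correspondence $F$ from $T$ to $X$, put
$$CI_F=\{E(f|\cG): f\text{ is a $\cT$-measurable Bochner integrable selection of }F\}.$$
A weakly compact valued $F$ is $\cF$-measurable if $\{t:F(t)\cap C\neq\emptyset\}\in\cF$ for each weakly closed $C$. We write $\cco F$ for its pointwise closed convex hull, and $L_p^\cG(T,X)$ for the Bochner space over $(T,\cG,\lambda)$.

\begin{thm}\label{thm-B}
Let $X$ be a separable Banach space and $1\le p<\infty$. Under \NE, the following statements hold.
\begin{enumerate}
\item[A1] $CI_F$ is convex whenever the graph of $F$ belongs to $\cF\otimes\cB(X)$, in particular whenever $F$ is weakly compact valued and $\cF$-measurable.
\item[A2] $CI_F$ is weakly compact in $L_p^\cG(T,X)$ whenever $F$ is weakly compact valued, $\cF$-measurable and $p$-integrably bounded.
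\item[A3] $CI_F=CI_{\cco F}$ whenever $F$ is as in A2.
\item[A4] Let $Y$ be a metric space, and let $K$ and $F_y$ $(y\in Y)$ be as in A2, with $F_y(t)\subseteq K(t)$ a.e.\ for each $y$. If $y\mapsto F_y(t)$ is weakly upper hemicontinuous for each $t$, then $y\mapsto CI_{F_y}$ is weakly upper hemicontinuous in $L_p^\cG(T,X)$.
\end{enumerate}
\end{thm}

Theorem~1 of \cite{HS} covers the case where $X^*$ has the Radon--Nikod\'ym property, $\cF$ is countably generated, $\cG\subseteq\cF$, and the values in A1 are weakly compact. The spaces $\ell_1$, $L_1[0,1]$ and $C[0,1]$ are excluded there and allowed here.

\section{Gel$'$fand conditional expectation of correspondences}\label{sec-G}

Now $X$ is an arbitrary Banach space, and $B$ is the unit ball of $X^*$ with the weak$^*$ topology. A map $f\colon T\to X^*$ is scalarly measurable (Gel$'$fand integrable) if the function $\la f,x\ra$ is $\cT$-measurable (integrable) for every $x\in X$. Two such maps $f,f'$ are \emph{equivalent} if $\la f,x\ra=\la f',x\ra$ a.e.\ for each $x$.

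Let $F$ be a weak$^*$ compact valued correspondence from $T$ to $X^*$. For a finite-dimensional subspace $V\subseteq X$, put $F_V(t)=\{x^*|_V:x^*\in F(t)\}\subseteq V^*$.

\begin{defn}
The correspondence $F$ is $\cF$-measurable if $\{t:F_V(t)\cap C\ne\emptyset\}\in\cF$ for each finite-dimensional $V$ and each closed $C\subseteq V^*$. A scalarly measurable $f$ is an almost selection of $F$ if, for each such $V$, one has $f(t)|_V\in F_V(t)$ a.e. We call $F$ regular if each almost selection is equivalent to a selection.
\end{defn}

This measurability requirement follows from the one in \cite{HS}, where the set $\{t:F(t)\cap C\neq\emptyset\}$ belongs to $\cF$ for every weak$^*$ closed $C$. For convex values, almost selections are the scalarly measurable $w^*$-almost selectors of \cite{CKR}.

\begin{prop}\label{prop-sel}
Let $F$ be weak$^*$ compact valued and $\cF$-measurable.
\begin{enumerate}
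\item If $X$ is separable, every almost selection of $F$ is a selection.
\item If $X$ has density at most $\omega_1$, or if $F$ is constant, then $F$ is regular.
\item In every case there is a regular $F'$ such that $F'_V=F_V$ a.e.\ for each $V$.
\end{enumerate}
\end{prop}

For Gel$'$fand integrable $f$, the conditional expectation $g=E(f|\cG)$ is the linear operator $x\mapsto\la g,x\ra:=E(\la f,x\ra|\cG)$. Put
$$CG_F=\{E(f|\cG): f\text{ is a Gel$'$fand integrable almost selection of }F\}.$$
For regular $F$, ordinary selections give the same set. Here $\cco F$ denotes the pointwise weak$^*$ closed convex hull.

Suppose that $F$ is $p$-integrably bounded by $h$, and let $1/p+1/q=1$. By Lemma~\ref{lem-lift} below, each $g\in CG_F$ is represented by a map into $X^*$ whose norm is at most $h'=1+E(h|\cG)$. So $g$ belongs to the dual of $L_q^\cG(T,X)$, and we use the weak$^*$ topology of that dual. On the set of all $g$ dominated by $h'$, this topology is generated by the functionals
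\begin{equation}\label{eq-top}
g\mapsto\int_G\la g,x\ra\rmd\lambda,\qquad G\in\cG,\ x\in X,
\end{equation}
because each $\phi\in L_q^\cG(T,X)$ admits simple functions $\phi_n$ with $\int h'\|\phi-\phi_n\|\rmd\lambda\to0$.

Recall that $M(X)$ consists of the infinite cardinals $\kappa$ for which some Radon probability on $B$ has type at least $\kappa$.

\begin{thm}\label{thm-G}
Let $X$ be a Banach space and $1\le p\le\infty$. Consider the following statements, in which all correspondences from $T$ to $X^*$ are weak$^*$ compact valued and $\cF$-measurable.
\begin{enumerate}
\item[C1] $CG_F$ is convex for every $F$.
\item[C2] $CG_F$ is nonempty and weak$^*$ compact for every $p$-integrably bounded $F$.
\item[C3] $CG_F=CG_{\cco F}$ for every $p$-integrably bounded $F$.
\item[C4] Whenever $Y$ is a metric space, the $F_y$ $(y\in Y)$ are $p$-integrably bounded by one function, and $y\mapsto F_y(t)$ is weak$^*$ upper hemicontinuous for each $t$, the correspondence $y\mapsto CG_{F_y}$ is weak$^*$ upper hemicontinuous.
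\end{enumerate}
If \Cv{\kappa} holds for all $\kappa\in M(X)$, then C1 holds. If \Cp{\kappa} holds for all $\kappa\in M(X)$, then C2 and C3 hold. If \Uh{\kappa} holds for all $\kappa\in M(X)$, then C4 holds.
\end{thm}

Theorem~2 of \cite{HS} is the case where $X$ is separable, $\cF$ is countably generated, $\cG\subseteq\cF$ and $p>1$. If $\cT$ is nowhere equivalent to $\sigma(\cF\cup\cG)$, then every \Cv{\kappa} holds, so C1 is true in all dual spaces at once. This is so even though the selections being averaged may generate the whole of $\cT$.

\section{Converse results}\label{sec-converse}

Let $L(X)$ be the set of infinite cardinals $\kappa$ for which $X$ contains a family $(x_\xi)_{\xi<\kappa}$, possibly unbounded, such that
\begin{equation}\label{eq-lower}
\Big\|\sum a_\xi x_\xi\Big\|\ge\sum|a_\xi|
\end{equation}
for all finitely supported families of scalars. If $\kappa$ has uncountable cofinality, one can pass to a bounded subfamily of size $\kappa$. In that case $\kappa\in L(X)$ just means that $\ell_1(\kappa)$ embeds isomorphically in $X$.

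\begin{thm}\label{thm-converse}
Fix $\cF$, $\cG$, a Banach space $X$ and an exponent $p$.
\begin{enumerate}
\item[E1] C1 implies \Cv{\kappa} for all $\kappa\in L(X)$.
\item[E2] Each of C2 and C3 implies \Cp{\kappa} for all $\kappa\in L(X)$.
\item[E3] C4 implies \Uh{\kappa} for all $\kappa\in L(X)$.
\item[E4] If $X$ is separable, each of A1--A4 implies \NE.
\end{enumerate}
\end{thm}

The correspondences constructed for E1--E3 are bounded, regular, and measurable in the sense of \cite{HS}. Those for E4 have norm compact values. In contrast with the converse in \cite{HS}, whose proof takes $\cG$ to be trivial, the conditioning $\sigma$-algebra is fixed in advance.

To compare Theorems~\ref{thm-G} and \ref{thm-converse} we need the following facts. They are essentially known \cite{Arg,F97,H77,Tal}, and we include a proof of the form used here.

\begin{prop}\label{prop-LM}
For every $X$ one has $\omega\in L(X)\subseteq M(X)\subseteq L(X)\cup\{\omega_1\}$, and no member of $M(X)$ exceeds the density of $X$. If $X$ contains no copy of $\ell_1$, or is weakly compactly generated, then $M(X)=\{\omega\}$. Under $\mathrm{MA}+\neg\mathrm{CH}$, $L(X)=M(X)$ for every $X$.
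\end{prop}

Call $X$ \emph{exceptional} if $L(X)\ne M(X)$. Both sets are initial segments of the infinite cardinals, so this means that $L(X)=\{\omega\}$ and $M(X)=\{\omega,\omega_1\}$. \emph{For every space that is not exceptional, each implication in Theorem~\ref{thm-G} is an equivalence.} For an exceptional space the conditions at $\omega$ are necessary, and those at $\omega$ and $\omega_1$ together are sufficient. Apart from part 1 of the next corollary, we do not determine the exact conditions for such spaces.

\section{Applications to particular spaces}\label{sec-appl}

We begin with $\sigma$-algebras as in \cite{HS}.

\begin{coro}\label{coro-count}
Let $\cF$ be countably generated and $\cG\subseteq\cF$. In the ``only if'' parts of 2 and 3, assume that $X$ is not exceptional.
\begin{enumerate}
\item C1 holds if and only if $\cT$ is nowhere equivalent to $\cF$.
\item Each of C2 and C3 holds if and only if $\cT$ is nowhere equivalent to $\cF$ and $\kappa\le\theta$ for all $\kappa\in M(X)$ and $\theta\in\Theta$.
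\item C4 holds if and only if $\cT$ is nowhere equivalent to $\cF$ and there are no $\kappa\in M(X)$ and $\theta\in\Theta$ with $\theta<\kappa\le\theta^\omega$.
\item C4 holds for all Banach spaces if and only if $\theta^\omega=\theta$ for all $\theta\in\Theta$. On no probability space does C2 hold for all Banach spaces.
\end{enumerate}
\end{coro}

For example, $\ell_\infty$ has density $\fc$ and contains $\ell_1(\fc)$. So for correspondences into $ba$, in the setting of the corollary, convexity needs only nowhere equivalence, while each of C2--C4 holds exactly when all members of $\Theta$ are at least $\fc$. In particular, the assertion that saturation always suffices for C2 in this setting is equivalent to the continuum hypothesis.

To separate all three properties, take $X=\ell_1(\fc^+)$, trivial $\cF$ and $\cG$, and $T=\{-1,1\}^\theta$. For $\theta=\omega$ only C1 holds. For $\theta=\fc$, C1 and C4 hold while C2 and C3 fail. For $\theta=\fc^+$ all four hold.

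The next case is the integral of a $\cT$-measurable correspondence. It extends the characterization of saturation in \cite{Pod,SY} to nonseparable spaces.

\begin{coro}\label{coro-sat}
Let $\cF=\cT$ and let $\cG$ be trivial. If $\Theta\cap M(X)=\emptyset$, then C1--C4 hold. If $X$ is not exceptional, each of them implies $\Theta\cap M(X)=\emptyset$. In particular, if $X$ contains no copy of $\ell_1$ or is weakly compactly generated, each of C1--C4 is equivalent to saturation.
\end{coro}

Finally, we ask for which spaces the theorem of He and Sun remains true with no further hypothesis. Say that \emph{nowhere equivalence suffices for $X$} if C1--C4 hold, on every probability space, whenever $\cG\subseteq\cF$ and $\cT$ is nowhere equivalent to $\cF$.

\begin{coro}\label{coro-ind}
Nowhere equivalence suffices for $X$ if $M(X)=\{\omega\}$, and does not suffice if $X$ contains $\ell_1(\omega_1)$. The statement ``nowhere equivalence suffices for every $X$ not containing $\ell_1(\omega_1)$'' is true under $\mathrm{MA}+\neg\mathrm{CH}$ and false under $\mathrm{CH}$.
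\end{coro}

Thus Theorem~\ref{thm-G} cannot be proved in ZFC with $L(X)$ in place of $M(X)$.

\section{Appendix}

We treat the Gel$'$fand case before the Bochner case, which is deduced from it.

\subsection{Mathematical preliminaries}

Fix a lifting $\rho$ of $L_\infty(\lambda)$ \cite[341K]{F3}. This is a positive, linear and multiplicative choice of a bounded measurable representative in each class, with $\rho(1)=1$. It acts on sets by $1_{\rho(A)}=\rho(1_A)$. It preserves measurability with respect to each sub-$\sigma$-algebra, since these contain the null sets.

Call a scalarly measurable $u\colon T\to B$ \emph{lifted} if $\la u,x\ra=\rho\la u,x\ra$ everywhere, for every $x$. By the Stone--Weierstrass theorem, a lifted $u$ satisfies $\varphi(u)=\rho(\varphi(u))$ everywhere for each $\varphi\in C(B)$.

\begin{lem}\label{lem-lift}
Let $V$ be a linear subspace of $X$, and let $R\colon V\to L_\infty(\lambda)$ be linear with $\|Rx\|_\infty\le\|x\|$. There is a lifted $u\colon T\to B$ with $\la u,x\ra=\rho(Rx)$ for all $x\in V$.
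\end{lem}

\begin{proof}
Since $L_\infty(\lambda)$ is Dedekind complete, the Hahn--Banach--Kantorovich theorem extends $R$ to $X$ with the same bound. Put $u(t)(x)=\rho(Rx)(t)$.
\end{proof}

We shall use Maharam's lemma \cite[331B]{F3}: \emph{if $\cT$ is nowhere equivalent to $\cE$ and $m\colon T\to[0,1]$ is $\cE$-measurable, then $E(1_S|\cE)=m$ for some $S\in\cT$.} The next lemma is its standard transfinite iteration; compare \cite[\S333]{F3}.

\begin{lem}\label{lem-copy}
Let $\kappa$ be infinite, and suppose that $\cT$ is nowhere equivalent to $\sigma(\cE\cup\cC)$ for all $\cC\subseteq\cT$ with $|\cC|<\kappa$. Let $(\Omega,\Sigma,P)$ be a probability space and $\pi\colon\Omega\to T$ a measure preserving map. Let $v=(v_i)_{i\in I}$ be real random variables on $\Omega$ that are measurable, modulo null sets, with respect to the $\sigma$-algebra generated by $\pi^{-1}\cE$ and sets $C_\xi\in\Sigma$, $\xi<\kappa$. Then there are real random variables $u=(u_i)_{i\in I}$ on $T$ such that
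$$\int_S\psi(u)\rmd\lambda=\int_{\pi^{-1}S}\psi(v)\rmd P$$
for all $S\in\cE$ and all bounded Borel functions $\psi$ of finitely many coordinates.
\end{lem}

\begin{proof}
We choose $S_\xi\in\cT$ by recursion so that the two families
$$\big((1_S)_{S\in\cE},(1_{S_\eta})_{\eta<\xi}\big)\quad\text{and}\quad\big((1_{\pi^{-1}S})_{S\in\cE},(1_{C_\eta})_{\eta<\xi}\big)$$
have the same finite-dimensional distributions for each $\xi\le\kappa$. This holds for $\xi=0$ and passes to limit ordinals. Suppose it holds at $\xi<\kappa$. The conditional probability of $C_\xi$ given the second family is a $[0,1]$-valued Borel function of countably many of its members. Let $m$ be the same function of the corresponding members of the first family. Maharam's lemma, applied to $\sigma(\cE\cup\{S_\eta:\eta<\xi\})$, gives a set $S_\xi$ with conditional probability $m$. The distributions then agree at $\xi+1$.

Each $v_i$ is almost surely a Borel function of countably many members of the second family at stage $\kappa$. Let $u_i$ be the same function of the corresponding members of the first.
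\end{proof}

The following lemma is the reason why convexity requires no assumption on the size of $\cT$. It places no restriction on the index set.

\begin{lem}\label{lem-mix}
Suppose that $\cT$ is nowhere equivalent to $\cE$. Let $u^1=(u^1_i)_{i\in I}$ and $u^2=(u^2_i)_{i\in I}$ be families of real random variables on $T$, and let $\alpha\in[0,1]$. There is a family $u=(u_i)_{i\in I}$ such that
$$E(\psi(u)|\cE)=\alpha E(\psi(u^1)|\cE)+(1-\alpha)E(\psi(u^2)|\cE)$$
for all bounded Borel functions $\psi$ of finitely many coordinates.
\end{lem}

\begin{proof}
For non-null $D$, let $\tau(D)$ be the least cardinality of a family $\cC\subseteq\cT$ with $\cT^D=\sigma(\cE\cup\cC)^D$. It is infinite, since a finite family could be discarded by shrinking $D$. Also $\tau(D')\le\tau(D)$ for $D'\subseteq D$. By minimizing $\tau$, we find in every non-null set a non-null $D$ such that $\tau(D')=\tau(D)$ for all non-null $D'\subseteq D$. A maximal disjoint family of such sets $D$ is countable and covers $T$ up to a null set.

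Fix one of them. On $\Omega=D\times\{1,2\}$, take the product of $\lambda^D$ with the weights $(\alpha,1-\alpha)$, let $\pi$ be the projection to $D$, and put $v_i(t,k)=u^k_i(t)$. The $\sigma$-algebra of $\Omega$ is generated by $\pi^{-1}\cE^D$ and $\tau(D)+1=\tau(D)$ further sets. By the choice of $D$, Lemma~\ref{lem-copy} applies on $D$ with $\kappa=\tau(D)$. It gives $u$ on $D$ with
$$\int_{S\cap D}\psi(u)\rmd\lambda=\int_{S\cap D}\big(\alpha\psi(u^1)+(1-\alpha)\psi(u^2)\big)\rmd\lambda\qquad(S\in\cE).$$
Define $u$ in this way on each $D$, and add the identities.
\end{proof}

We shall apply Lemmas~\ref{lem-copy} and \ref{lem-mix} with $I=X$ to the coordinates of $B$-valued maps. The resulting family then satisfies $u_{ax+y}=au_x+u_y$ and $|u_x|\le\|x\|$ a.e., as each relation involves finitely many coordinates. By Lemma~\ref{lem-lift}, it is therefore the family of coordinates of a map $u\colon T\to B$.

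\subsection{Proofs of the results in Section~\ref{sec-G}}

Let $F$ be weak$^*$ compact valued and $\cF$-measurable. The functions $h_x(t)=\max\{x^*(x):x^*\in F(t)\}$ are $\cF$-measurable. A \emph{bound} for $F$ is an $\cF$-measurable $r\colon T\to[1,\infty)$ such that $h_x\le r\|x\|$ a.e.\ for each $x$. The least bound is the maximum of $1$ and the essential supremum of the family $\{h_x:\|x\|\le1\}$. That essential supremum is the supremum of a countable subfamily. So the least bound is finite, since weak$^*$ compact sets are norm bounded, and it is at most $1+h$ if $F$ is $p$-integrably bounded by $h$.

Fix a bound $r$, chosen in $L_p$ if $F$ is $p$-integrably bounded. For each finite-dimensional $V$, the set $F_V(t)/r(t)$ lies in the unit ball of $V^*$ a.e. By Lemma~\ref{lem-lift}, every almost selection is equivalent to $ru$ for a lifted $u\colon T\to B$.

Let $\Phi$ be the set of functions on $X^*$ of the form $\varphi(x^*)=\psi(x^*|_V)$, with $V$ finite dimensional and $\psi$ continuous. We say that such a $\varphi$ is based on $V$. The set $\Phi$ contains the functions $\hat x(x^*)=x^*(x)$, and its restrictions to $B$ are dense in $C(B)$. For $\varphi\in\Phi$, the function
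$$s_\varphi(t)=\max\{\varphi(x^*/r(t)):x^*\in F(t)\}$$
is $\cF$-measurable and essentially bounded. For scalarly measurable $u\colon T\to B$,
\begin{equation}\label{eq-sel}
ru\text{ is an almost selection of }F\iff\varphi(u)\le s_\varphi\text{ a.e.\ for each }\varphi\in\Phi.
\end{equation}
For the implication from right to left, take $\psi=-\|\cdot-v\|$ with $v$ in a countable dense subset of $V^*$. Outside a null set this gives $\operatorname{dist}(v,F_V(t)/r(t))\le\|u(t)|_V-v\|$ for all these $v$, and hence $u(t)|_V\in F_V(t)/r(t)$.

\begin{proof}[Proof of Proposition~\ref{prop-sel}]
Let $f$ be an almost selection and $X_0$ a closed separable subspace. Take increasing finite-dimensional subspaces $V_n$ with union dense in $X_0$. For almost all $t$, the compact sets $\{x^*\in F(t):x^*=f(t)\text{ on }V_n\}$ are all nonempty, so some point of $F(t)$ agrees with $f(t)$ on $X_0$. This proves part 1.

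If $X$ has density $\omega_1$, it is an increasing union of closed separable subspaces $X_\xi$, $\xi<\omega_1$. For each $t$, the nonempty sets among $\{x^*\in F(t):x^*=f(t)\text{ on }X_\xi\}$ form a chain of compact sets. Choose $f'(t)\in F(t)$ in all of them. For each $\xi$, the maps $f'$ and $f$ agree on $X_\xi$ a.e. So $f'$ is a selection equivalent to $f$.

For part 3, put
$$F'(t)=r(t)\,\{b\in B:\varphi(b)\le\rho(s_\varphi)(t)\text{ for all }\varphi\in\Phi\}.$$
The argument for \eqref{eq-sel} gives $F'_V\subseteq F_V$ a.e. Conversely, let $v$ be a measurable selection of $F_V$. For each finite-dimensional $V'\supseteq V$, the measurable selection theorem extends $v$ to a measurable selection $v'$ of $F_{V'}$. Lemma~\ref{lem-lift} extends $v'/r$ to a lifted map $u^{V'}$. Then $\varphi(u^{V'})\le\rho(s_\varphi)$ everywhere for all $\varphi$ based on $V'$. Moreover $u^{V'}(t)|_V$ does not depend on $V'$, and it equals $v(t)/r(t)$ a.e.

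For each $t$, any cluster point of the net $(u^{V'}(t))_{V'}$ lies in $F'(t)/r(t)$. Thus $F'$ has nonempty compact values and $v(t)\in F'_V(t)$ a.e. Since $F_V$ has a pointwise dense sequence of measurable selections, $F'_V=F_V$ a.e. So $F'$ and $F$ have the same almost selections. Each of them is equivalent to $ru$ with $u$ lifted, and $ru$ is a selection of $F'$ by \eqref{eq-sel}. Finally, if $F$ is constant, take a constant $r$ with $F\subseteq rB$. Then $F'=F$, which completes part 2.
\end{proof}

We next introduce Young measures, in the form of operators. Let $\cQ$ be the set of positive linear maps $Q\colon C(B)\to L_\infty(\lambda)$ with $Q1=1$. Give it the topology of pointwise weak$^*$ convergence. It is compact by the theorems of Alaoglu and Tychonoff. The set
$$\cQ_F=\{Q\in\cQ: Q\varphi\le s_\varphi\text{ for all }\varphi\in\Phi\}$$
is closed and convex. A scalarly measurable $u\colon T\to B$ defines $Q_u\varphi=\varphi(u)$. By \eqref{eq-sel}, $Q_u\in\cQ_F$ if and only if $ru$ is an almost selection.

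For $Q\in\cQ$, Lemma~\ref{lem-lift} gives a map $g_Q\colon T\to X^*$ with $\la g_Q,x\ra=rQ\hat x$. The functional $\varphi\mapsto\int Q\varphi\rmd\lambda$ is a Radon probability $\nu_Q$ on $B$. We call its type the \emph{type of $Q$}. This cardinal belongs to $M(X)$.

\begin{lem}\label{lem-bary}
The set $\cQ_F$ is nonempty. Up to equivalence, the almost selections of $\cco F$ are the maps $g_Q$ with $Q\in\cQ_F$. If $F$ is $p$-integrably bounded, then $CG_{\cco F}$ is nonempty and weak$^*$ compact.
\end{lem}

\begin{proof}
Note that $(\cco F)_V=\mathrm{co}\,F_V$. If $Q\in\cQ_F$, then $\la g_Q,x\ra\le rs_{\hat x}=h_x$. Letting $x$ range over a countable dense subset of $V$, we get $g_Q(t)|_V\in\mathrm{co}\,F_V(t)$ a.e.

Conversely, let $g$ be an almost selection of $\cco F$, and fix $V$. By the measurable Carath\'eodory theorem \cite[Theorem IV.11]{CV}, $g|_V$ is a.e.\ a finite convex combination $\sum_k\alpha_kv_k$, with measurable weights $\alpha_k$ and measurable selections $v_k$ of $F_V$. Extend $v_k/r$ to $u_k\colon T\to B$ by Lemma~\ref{lem-lift}, and put $Q^V\varphi=\sum_k\alpha_k\varphi(u_k)$. Then $Q^V\varphi\le s_\varphi$ for $\varphi$ based on $V$, and $Q^V\hat x=\la g,x\ra/r$ for $x\in V$. These are closed conditions, so any cluster point $Q$ of the net $(Q^V)_V$ lies in $\cQ_F$, and $g_Q$ is equivalent to $g$. The same argument, starting from an arbitrary measurable selection of each $F_V$, shows that $\cQ_F\neq\emptyset$.

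If $r\in L_p$, the map $Q\mapsto E(g_Q|\cG)$ is continuous by \eqref{eq-top}. It takes the compact set $\cQ_F$ onto $CG_{\cco F}$.
\end{proof}

The correspondence $F$ may depend on all of $\cF$. The next lemma shows that an operator of type $\kappa$ uses only $\kappa$ sets of $\cF$.

\begin{lem}\label{lem-reduce}
Let $Q\in\cQ_F$ have type $\kappa$. There is $\cA\subseteq\cF$ with $|\cA|\le\kappa$ such that $\cE=\sigma(\cG\cup\cA)$ has the following properties. The bound $r$ is $\cE$-measurable, and $ru$ is an almost selection of $F$ for every scalarly measurable $u\colon T\to B$ that satisfies
\begin{equation}\label{eq-match}
E(\varphi(u)|\cE)=E(Q\varphi|\cE)\qquad(\varphi\in\Phi).
\end{equation}
\end{lem}

\begin{proof}
We have $\|E(Q\varphi|\cF)\|_1\le\int|\varphi|\rmd\nu_Q$. So the functions $E(Q\varphi|\cF)$, $\varphi\in\Phi$, form a subset of $L_1(\lambda)$ of density at most $\kappa$. Choose $\cA\subseteq\cF$ with $|\cA|\le\kappa$ such that all of them, and $r$, are $\sigma(\cA)$-measurable.

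Suppose that \eqref{eq-match} holds. Fix $\varphi\in\Phi$ and a rational number $c$. Put $\chi=(\varphi-c)^+\in\Phi$ and $m=E(Q\chi|\cF)$. Then $0\le m\le s_\chi=(s_\varphi-c)^+$. As $m$ is $\sigma(\cA)$-measurable, \eqref{eq-match} gives $m=E(\chi(u)|\sigma(\cA))$. Hence $\chi(u)=0$ a.e.\ on $\{m=0\}$, and so $\varphi(u)\le c$ a.e.\ on $\{s_\varphi\le c\}$. Since $c$ is arbitrary, $\varphi(u)\le s_\varphi$ a.e. Now apply \eqref{eq-sel}.
\end{proof}

\begin{lem}\label{lem-pure}
Let $r$ be integrable and let $Q\in\cQ_F$ have type $\kappa$. If \Cp{\kappa} holds, then $F$ has an almost selection $f$ with $E(f|\cG)=E(g_Q|\cG)$.
\end{lem}

\begin{proof}
Take $\cE$ from Lemma~\ref{lem-reduce}. For each $t$, the functional $\varphi\mapsto\rho(Q\varphi)(t)$ defines a probability $Q_t$ on the Baire $\sigma$-algebra of $B$. By the monotone class theorem, $t\mapsto Q_t$ is a transition probability. Put $P(\mathrm{d}t,\mathrm{d}b)=\lambda(\mathrm{d}t)Q_t(\mathrm{d}b)$ on $\Omega=T\times B$. Its second marginal is $\nu_Q$. So the variables $v_x(t,b)=b(x)$ are measurable, modulo null sets, with respect to a $\sigma$-algebra generated by $\kappa$ sets.

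By \Cp{\kappa}, Lemma~\ref{lem-copy} applies, and it gives $u\colon T\to B$ satisfying \eqref{eq-match}. Then $f=ru$ is an almost selection. Taking $\varphi=\hat x$ in \eqref{eq-match} and multiplying by $r$, we get $E(f|\cE)=E(g_Q|\cE)$. The result follows because $\cG\subseteq\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-G}]
C1. Let $ru^1$ and $ru^2$ be Gel$'$fand integrable almost selections, and let $\alpha\in[0,1]$. The operator $Q=\alpha Q_{u^1}+(1-\alpha)Q_{u^2}$ lies in $\cQ_F$ and has some type $\kappa\in M(X)$. Take $\cE$ from Lemma~\ref{lem-reduce}. By \Cv{\kappa}, $\cT$ is nowhere equivalent to $\cE$. Lemma~\ref{lem-mix} gives $u\colon T\to B$ satisfying \eqref{eq-match}, so $ru$ is an almost selection. Since $r$ is $\cE$-measurable, \eqref{eq-match} with $\varphi=|\hat x|$ shows that $ru$ is Gel$'$fand integrable. With $\varphi=\hat x$ it gives
$$E(ru|\cG)=\alpha E(ru^1|\cG)+(1-\alpha)E(ru^2|\cG).$$

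\medskip
C2 and C3. By Lemmas~\ref{lem-bary} and \ref{lem-pure},
$$CG_F\subseteq CG_{\cco F}=\{E(g_Q|\cG):Q\in\cQ_F\}\subseteq CG_F,$$
and this set is nonempty and compact.

\medskip
C4. Suppose that upper hemicontinuity fails at $y_0$. Then there are an open set $O\supseteq CG_{F_{y_0}}$, points $y_n\to y_0$, and $g_n\in CG_{F_{y_n}}\setminus O$ for $n\ge1$. Let $r$ be the supremum of the least bounds of the $F_{y_n}$, $n\ge0$. It is a common bound and belongs to $L_p$. Let $s^n_\varphi$ be the function $s_\varphi$ of $F_{y_n}$. Write $g_n=E(ru_n|\cG)$ with $Q_{u_n}\in\cQ_{F_{y_n}}$, and let $Q$ be a cluster point of the sequence $(Q_{u_n})$.

For every $m$ we have $Q\varphi\le\sup_{n\ge m}s^n_\varphi$. The upper hemicontinuity of $y\mapsto F_y(t)$ gives $\limsup_n s^n_\varphi\le s^0_\varphi$. Hence $Q\in\cQ_{F_{y_0}}$. Also $E(g_Q|\cG)$ is a cluster point of $(g_n)$, so it lies outside $O$. We reach a contradiction by showing that it lies in $CG_{F_{y_0}}$.

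Fix a component $T_j$, and consider the operator $Q^j\varphi=(Q\varphi)|_{T_j}$ on the restricted probability space. Let $\kappa_j\in M(X)$ be its type. Suppose that $\varphi,\varphi'\in C(B)$ satisfy $\varphi(u_n)=\varphi'(u_n)$ a.e.\ on $T_j$ for all $n$. Then $\int_{T_j}Q|\varphi-\varphi'|\rmd\lambda=0$. Thus the class of $\varphi$ in $L_1(\nu_{Q^j})$ is determined by the sequence $(\varphi(u_n)|_{T_j})_n$ in $L_1(\lambda^{T_j})$. The latter space has at most $\theta_j^{\,\omega}$ elements, so there are at most $\theta_j^{\,\omega}$ such sequences. As $C(B)$ is dense in $L_1(\nu_{Q^j})$, it follows that
$$\kappa_j\le\theta_j^{\,\omega},\quad\text{that is,}\quad T_j\subseteq W_{\kappa_j}.$$

By \Uh{\kappa_j}, the restricted space on $T_j$, with the sub-$\sigma$-algebras $\cF^{T_j}$ and $\cG^{T_j}$, satisfies \Cp{\kappa_j}. Lemma~\ref{lem-pure} gives an almost selection $f_j$ of $F_{y_0}$ on $T_j$ with
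$$\int_{G\cap T_j}\la f_j,x\ra\rmd\lambda=\int_{G\cap T_j}\la g_Q,x\ra\rmd\lambda\qquad(G\in\cG,\ x\in X).$$
The map $f$ that equals $f_j$ on each $T_j$ is an almost selection of $F_{y_0}$. Summing over $j$ gives $E(f|\cG)=E(g_Q|\cG)$, as required.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-B}}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Choose a closed separable subspace $Z\subseteq X^*$ that norms $X$. The canonical map $\iota\colon X\to Z^*$ is an isometry, and it is continuous from the weak to the weak$^*$ topology. If $F$ is weakly compact valued and $\cF$-measurable, then $\iota F$ is weak$^*$ compact valued and $\cF$-measurable. The graph of $F$ then belongs to $\cF\otimes\cB(X)$. Indeed, $x\in F(t)$ if and only if $\iota x|_{V_n}\in(\iota F)_{V_n}(t)$ for all $n$, where the $V_n$ are increasing finite-dimensional subspaces with union dense in $Z$.

\medskip
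A1. The graph of $F$ lies in $\sigma(\cA)\otimes\cB(X)$ for some countable $\cA\subseteq\cF$. Put $\cE=\sigma(\cG\cup\cA)$. Let $f_1,f_2$ be integrable selections and $\alpha\in[0,1]$. Identify $X$ with the real line by a Borel isomorphism, and apply Lemma~\ref{lem-mix}. We obtain $f$ such that the law of $t\mapsto(t,f(t))$ on $\cE\otimes\cB(X)$ is the mixture, with weights $\alpha$ and $1-\alpha$, of the corresponding laws for $f_1$ and $f_2$. So $f$ is an integrable selection, and $E(f|\cG)=\alpha E(f_1|\cG)+(1-\alpha)E(f_2|\cG)$.

\medskip
A3. A map $f\colon T\to X$ is strongly measurable as soon as $\iota f$ is scalarly measurable, because all the functions $\|f-x\|$ are then measurable. By Proposition~\ref{prop-sel}, $\iota$ therefore identifies $CI_F$ with $CG_{\iota F}$. By Krein's theorem $\cco F(t)$ is weakly compact, so $\iota(\cco F)=\cco(\iota F)$, and $\iota$ also identifies $CI_{\cco F}$ with $CG_{\cco(\iota F)}$. Since the dual ball of $Z$ is metrizable, $M(Z)=\{\omega\}$. Thus \NE\ gives C2--C4 for $Z$, and C3 yields A3.

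\medskip
A2 and A4. We use the following theorem of Diestel, Ruess and Schachermayer \cite[Corollary~2.6]{DRS}. A bounded, uniformly integrable subset of $L_1^{\cT}(T,X)$ is relatively weakly compact if its members are selections of one weakly compact valued correspondence.

Let $K$ be as in A4, with $K=F$ in the case of A2, and let it be bounded by $h\in L_p$. The integrable selections of $K$ thus lie in an $L_1$-weakly compact subset of $N=\{f:\|f\|\le h\text{ a.e.}\}$. The set $N$ is convex and closed in both $L_1$ and $L_p$. The two norm topologies agree on $N$ by dominated convergence, so they have the same closed convex subsets. The complements in $N$ of these subsets generate the relative weak topologies, which therefore agree too. Applying $E(\cdot|\cG)$, we see that $CI_K$ lies in a weakly compact subset $\cK$ of $L_p^\cG(T,X)$.

The functionals $g\mapsto\int_G z(g)\rmd\lambda$, with $G\in\cG$ and $z\in Z$, are weakly continuous and separate points. By compactness they generate the weak topology on $\cK$. In view of \eqref{eq-top}, A2 and A4 now follow from C2 and C4 for $Z$.
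\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-converse}}

A \emph{sign} is a $\cT$-measurable function with values in $\{-1,1\}$. We shall derive nowhere equivalence from the existence of many conditionally orthogonal signs.

\begin{lem}\label{lem-orth}
Let $U\in\cT$, and let $(z_\xi)_{\xi\in I}$ be signs with $E(1_Uz_\xi z_\eta|\cE)=0$ for $\xi\neq\eta$.
\begin{enumerate}
\item If $|I|=n$ is finite, $D\subseteq U$ and $\cT^D=\cE^D$, then $\lambda(D)\le1/n$.
\item If $|I|=\kappa$ is infinite, then $\cT$ is nowhere equivalent to $\sigma(\cE\cup\cC)$ on $U$ for every $\cC\subseteq\cT$ with $|\cC|<\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
The subspaces $H_\xi=\{1_Uz_\xi k:k\in L_2(T,\cE,\lambda)\}$ of $L_2(\lambda)$ are pairwise orthogonal.

1. Choose $\cE$-measurable signs $k_\xi$ equal to $z_\xi$ on $D$. The function $\sum_\xi1_Uz_\xi k_\xi$ equals $n$ on $D$ and has squared norm at most $n$. Hence $n^2\lambda(D)\le n$.

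2. For $\kappa=\omega$ this follows from part 1, since a finite $\cC$ can be discarded. Let $\kappa$ be uncountable, and suppose that $\cT^D=\sigma(\cE\cup\cC)^D$ for a non-null $D\subseteq U$. We may assume that $\cC$ is an algebra. By Bessel's inequality, each function $1_{D\cap C}$ with $C\in\cC$ is orthogonal to all but countably many $H_\xi$. As $|\cC|\cdot\omega<\kappa$, some $H_\xi$ is orthogonal to all these functions. Then $\int_{D\cap C\cap S}z_\xi\rmd\lambda=0$ for all $C\in\cC$ and $S\in\cE$. The sets $D\cap C\cap S$ form a $\pi$-system that contains $D$ and generates $\cT^D$. So $z_\xi=0$ a.e.\ on $D$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
Fix $\kappa\in L(X)$ and $\cA\subseteq\cF$ with $|\cA|\le\kappa$, and put $\cE=\sigma(\cG\cup\cA)$. Without changing $\cE$, we may assume that $\cA$ is an algebra and that $\rho(A)=A$ for all $A\in\cA$.

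Index a family of size $\kappa$ satisfying \eqref{eq-lower} as $x_*$ and $x_{A,J}$, where $A\in\cA$ and $J$ is a finite subset of $\kappa$. By \eqref{eq-lower} and the Hahn--Banach theorem, any assignment of values in $[-1,1]$ to these vectors is realized by a point of $B$. For $\zeta\in\{-1,1\}^\kappa$ write $w_J(\zeta)=\prod_{\xi\in J}\zeta_\xi$. Define $F(t)$ as the set of $b\in B$ such that, for some $\zeta\in\{-1,1\}^\kappa$,
$$b(x_*)=0\quad\text{and}\quad b(x_{A,J})=1_A(t)w_J(\zeta)\ \text{ for all }A,J.$$
This set is nonempty and compact.

We check measurability in the sense of \cite{HS}. Let $C$ be weak$^*$ closed. By compactness of $B\times\{-1,1\}^\kappa$, the set $\{t:F(t)\cap C\ne\emptyset\}$ is the preimage of a closed subset of $\{0,1\}^{\cA}$ under $t\mapsto(1_A(t))_A$. So its complement $S$ is a union of members of $\cA$. Let $S_0$ be a countable subunion of maximal measure. Each $A$ in the union is contained in $S_0$ up to a null set, so $A=\rho(A)\subseteq\rho(S_0)$. Thus $S_0\subseteq S\subseteq\rho(S_0)$, and $S\in\cF$.

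For a family $z=(z_\xi)_{\xi<\kappa}$ of signs, consider the relations
\begin{equation}\label{eq-walsh}
\la f,x_*\ra=0,\qquad\la f,x_{A,J}\ra=1_Aw_J(z)\quad\text{a.e., for each }A\text{ and }J.
\end{equation}
Every almost selection $f$ satisfies \eqref{eq-walsh} with $z_\xi=\la f,x_{T,\{\xi\}}\ra$, because each relation involves finitely many vectors. A lifted $f$ that satisfies \eqref{eq-walsh} does so everywhere, with $\rho(z_\xi)$ in place of $z_\xi$, and hence is a selection. By Lemma~\ref{lem-lift}, it follows that $F$ is regular. By \eqref{eq-lower} and the same lemma, every family $z$ of signs occurs in \eqref{eq-walsh} for some selection $f$.

If $f$ and $z$ are related by \eqref{eq-walsh} and $g=E(f|\cG)$, then
\begin{equation}\label{eq-moment}
\int_G\la g,x_{A,J}\ra\rmd\lambda=\int_{G\cap A}w_J(z)\rmd\lambda\qquad(G\in\cG).
\end{equation}
The sets $G\cap A$ form a $\pi$-system generating $\cE$, so $g$ determines each $E(w_J(z)|\cE)$.

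\medskip
E1. Suppose that $CG_F$ is convex, and fix $n$. Consider the $2^n$ constant families $z$ with $z_\xi=1$ for $\xi\ge n$. Choose a selection for each, and let $g$ be the average of their conditional expectations. The left side of \eqref{eq-moment} vanishes for $J=\{\xi,\eta\}$ with $\xi<\eta<n$. Since $g\in CG_F$, there are $n$ signs with $E(z_\xi z_\eta|\cE)=0$ for $\xi\ne\eta$. As $n$ is arbitrary, Lemma~\ref{lem-orth} shows that $\cT$ is nowhere equivalent to $\cE$. This proves \Cv{\kappa}.

\medskip
E2. By Lemma~\ref{lem-bary}, C3 implies C2. So suppose that $CG_F$ is compact. For $G\in\cG$, $A\in\cA$ and $\xi\neq\eta$, consider the closed set
$$\Big\{g\in CG_F:\int_G\la g,x_{A,\{\xi,\eta\}}\ra\rmd\lambda=0\Big\}.$$
Any finitely many of these sets meet. Indeed, $\lambda$ is atomless, so the finitely many signs involved can be chosen symmetric, independent, and jointly independent of the finitely many sets $G\cap A$ involved. By compactness all the sets have a common point. By \eqref{eq-moment}, it yields $\kappa$ signs with $E(z_\xi z_\eta|\cE)=0$ for $\xi\ne\eta$. Lemma~\ref{lem-orth} gives \Cp{\kappa}.

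\medskip
E3. Write $W=W_\kappa$. On each component $T_j\subseteq W$, choose signs $\varepsilon^j_s$ that are symmetric and independent under $\lambda^{T_j}$, indexed by the finite sequences $s$ of elements of $\theta_j$. Since $\kappa\le\theta_j^{\,\omega}$, there are distinct infinite sequences $\beta^j_\xi$, $0<\xi<\kappa$, of elements of $\theta_j$. For $n\ge1$, define a family $z^n$ by $z^n_0=2\cdot1_W-1$ and, for $\xi>0$,
$$z^n_\xi=\varepsilon^j_{\beta^j_\xi|n}\ \text{ on }T_j\subseteq W,\qquad z^n_\xi=1\ \text{ outside }W,$$
where $\beta|n$ is the initial segment of length $n$. For distinct $\xi,\eta>0$, the sequence $(z^n_\xi z^n_\eta)_n$ is eventually orthonormal in $L_2(\lambda^{T_j})$ for each $T_j\subseteq W$. Summing over $j$ by dominated convergence, we get
\begin{equation}\label{eq-null}
\int_{S\cap W}z^n_\xi z^n_\eta\rmd\lambda\to0\qquad(S\in\cT).
\end{equation}

Let $f_n$ be a selection of $F$ that corresponds to $z^n$, and take $e\in B$ with $e(x_*)=1$. The correspondences $F_y=F+ye$, $y\in[0,1]$, satisfy the hypotheses of C4. Put $g_n=E(f_n|\cG)+e/n\in CG_{F_{1/n}}$. The closure of $\{g_n:n\ge1\}$ meets every $CG_{F_{1/n}}$. By C4, it contains a point $g$ of $CG_F$. This point is none of the $g_n$, since $\la g,x_*\ra=0$ and $\la g_n,x_*\ra=1/n$. So $g$ is a cluster point of the sequence $(g_n)$.

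Let $z$ correspond to $g$, and put $U=\{z_0=1\}$. Passing to the limit in \eqref{eq-moment} with $G=A=T$ and $J=\{0\}$ gives $\lambda(U)=\lambda(W)$. Next add the identities for $J=\{\xi,\eta\}$ and $J=\{0,\xi,\eta\}$, with distinct $\xi,\eta>0$. By \eqref{eq-null},
$$\int_{G\cap A\cap U}z_\xi z_\eta\rmd\lambda=\lim_n\int_{G\cap A\cap W}z^n_\xi z^n_\eta\rmd\lambda=0.$$
By Lemma~\ref{lem-orth}, $\cT$ is nowhere equivalent to $\sigma(\cE\cup\cC)$ on $U$ whenever $|\cC|<\kappa$. A component outside $W$ has type less than $\kappa$, so it meets $U$ in a null set. Since $\lambda(U)=\lambda(W)$, we conclude that $U=W$ up to a null set. This proves \Uh{\kappa}.

\medskip
E4. Let $\kappa=\omega$ and let $\cA\subseteq\cF$ be a countable algebra. Choose a biorthogonal system $e_i\in X$, $x_i\in X^*$, indexed by $*$ and the pairs $(A,J)$, and scaled so that $\sum_i\|e_i\|\le1$. Put
$$F(t)=\Big\{\sum_{A,J}1_A(t)w_J(\zeta)e_{A,J}:\zeta\in\{-1,1\}^\omega\Big\},\qquad F_y=F+ye_*\quad(0\le y\le1).$$
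The sum is norm continuous in $((1_A(t))_A,\zeta)$. So these correspondences are norm compact valued and $\cF$-measurable. Their values lie in the norm compact set $\{\sum_ic_ie_i:|c_i|\le1\}$.

Every measurable selection of $F$ satisfies \eqref{eq-walsh} for some family of signs, and every family occurs. The three arguments above use only this fact, the Hausdorff property of the topology, and the continuity of the functionals in \eqref{eq-moment}. With $e=e_*$, they show that each of A1, A2 and A4 implies \NE. Finally, A3 makes $CI_F$ convex, so the argument for E1 applies to it as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-LM}]
A biorthogonal sequence $(x_n,x_n^*)$ scaled so that $\sum_n\|x_n^*\|\le1$ satisfies \eqref{eq-lower}. So $\omega\in L(X)$. If $(x_\xi)_{\xi<\kappa}$ satisfies \eqref{eq-lower}, then $b\mapsto(b(x_\xi))_\xi$ maps a compact subset of $B$ onto $\{-1,1\}^\kappa$. The product measure is the image of a Radon probability on that subset, whose type is at least $\kappa$. So $L(X)\subseteq M(X)$.

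Now let $\nu$ be a Radon probability on $B$ of type $\theta\ge\kappa\ge\omega_2$. We show that $\kappa\in L(X)$ by the free set method (compare \cite{Arg,Tal}). The functions $\hat x$ generate the Baire $\sigma$-algebra of $B$, and hence the measure algebra of $\nu$. Apply Lemma~\ref{lem-copy} to the space $\{-1,1\}^\theta$, with $\cE$ trivial and $\Omega$ the product of this space with $(B,\nu)$. We obtain a linear map $R\colon X\to L_\infty(\{-1,1\}^\theta)$ of norm at most one such that $(Rx)_x$ is distributed as $(\hat x)_x$ under $\nu$.

Let $I(x)$ be the countable set of coordinates that occur in the nonzero terms of the Walsh expansion of $Rx$, and put $I=\bigcup_xI(x)$. Then $L_1(\nu)$ embeds isometrically in $L_1(\{-1,1\}^I)$, so $|I|\ge\kappa$. For each $i\in I$ choose $x_i$ with $i\in I(x_i)$. Hajnal's free set theorem \cite{Haj} implies that, for any assignment of countable sets to the points of a set of cardinality at least $\omega_2$, there is a subset of the same cardinality none of whose points lies in the set assigned to another. So there is $I'\subseteq I$ of size $\kappa$ with $k\notin I(x_i)$ for distinct $i,k\in I'$.

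For $i\in I'$ write $Rx_i=c_i+d_i\varepsilon_i$. Here $\varepsilon_i$ is the $i$-th coordinate, $d_i\ne0$, and $c_i,d_i$ depend on no coordinate in $I'$. Maximizing over the $\varepsilon_i$ and then integrating over the other coordinates gives
$$\Big\|\sum a_ix_i\Big\|\ge\Big\|\sum a_ic_i+\sum a_id_i\varepsilon_i\Big\|_\infty\ge\Big\|\sum|a_i||d_i|\Big\|_\infty\ge\sum|a_i|\,\|d_i\|_1.$$
The vectors $x_i/\|d_i\|_1$ therefore satisfy \eqref{eq-lower}, and $\kappa\in L(X)$.

The type of any $\nu$ is at most the larger of $\omega$ and the density of $\{\hat x:x\in X\}$ in $L_1(\nu)$. So it is at most the density of $X$. Suppose that $X$ contains no copy of $\ell_1$ or is weakly compactly generated. By Rosenthal's theorem or the Eberlein--\v{S}mulian theorem, $X$ is the closed span of a bounded set in which every sequence has a weakly Cauchy subsequence. By dominated convergence, the image of this set in $L_1(\nu)$ is relatively compact. So $\nu$ has type $\omega$.

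Finally, assume $\mathrm{MA}+\neg\mathrm{CH}$ and $\omega_1\in M(X)$. Fremlin \cite{F97} proved under this axiom that a compact space carrying a Radon measure of uncountable type maps continuously onto $[0,1]^{\omega_1}$. Talagrand \cite{Tal} proved that if $B$ maps continuously onto $[0,1]^{\omega_1}$, then $X$ contains $\ell_1(\omega_1)$. Hence $\omega_1\in L(X)$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-appl}}

\begin{proof}[Proof of Corollary~\ref{coro-count}]
The largest of the $\sigma$-algebras $\sigma(\cG\cup\cA)$ is $\cF$. So \NE\ and every \Cv{\kappa} say that $\cT$ is nowhere equivalent to $\cF$. Let $\kappa$ be uncountable. Then $\sigma(\cF\cup\cC)$ is generated by fewer than $\kappa$ sets when $|\cC|<\kappa$. So a non-null $D$ satisfies $\cT^D=\sigma(\cF\cup\cC)^D$ for some such $\cC$ exactly when its type is less than $\kappa$. Thus \Cp{\kappa} says that all $\theta\in\Theta$ are at least $\kappa$, and \Uh{\kappa} says this of those $\theta\in\Theta$ with $\theta^\omega\ge\kappa$. Parts 1--3 follow from Theorems~\ref{thm-G} and \ref{thm-converse}.

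If $\theta^\omega=\theta$ for all $\theta\in\Theta$, then all these types are uncountable and every \Uh{\kappa} holds. This gives C4 for every $X$. For the remaining assertions of part 4, take $\theta\in\Theta$ and apply parts 2 and 3 to $X=\ell_1(\theta^+)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro-sat}]
If $\Theta\cap M(X)=\emptyset$, then $\theta>\kappa$ for all $\theta\in\Theta$ and $\kappa\in M(X)$. All three conditions then hold at each such $\kappa$. Conversely, suppose that $\theta_j\in L(X)$. Take $\kappa=\theta_j$, and let $\cA$ consist of $\kappa$ sets that generate $\cT^{T_j}$. Since $T_j\subseteq W_\kappa$, all three conditions fail, and Theorem~\ref{thm-converse} applies. The last assertion follows from Proposition~\ref{prop-LM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro-ind}]
The case $M(X)=\{\omega\}$ follows from Theorem~\ref{thm-G}. For the rest, let $T$ be the Lebesgue interval, with $\cF$ and $\cG$ trivial. Here \Cp{\omega_1} fails, so C2 fails if $X$ contains $\ell_1(\omega_1)$. The assertion under $\mathrm{MA}+\neg\mathrm{CH}$ follows from Proposition~\ref{prop-LM}.

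Under CH, Haydon \cite{H78} constructed a compact space $S$ that carries a Radon probability $\nu$ of type $\omega_1$, although $X=C(S)$ does not contain $\ell_1(\omega_1)$. Consider the constant, and hence regular, correspondence $F=\{\delta_s:s\in S\}$. Every $\mu\in CG_F$ is the law of a Baire measurable map from $T$ to $S$. So $L_1(\mu)$ embeds in $L_1[0,1]$, and $\nu\notin CG_F$. But $\nu$ is a constant selection of $\cco F$. Hence C3 fails.
\end{proof}

\end{document}
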